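# The minimal number of Higgs radial modes for three families of non-linear sigma models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many massive scalars are needed to cancel the energy growth of tree-level Goldstone scattering for the cosets $SU(N)\times SU(N)/SU(N)$, $SU(N)/SO(N)$ and $SU(2N)/USp(2N)$. For every $N\ge5$ the answers are $N^2$, $N(N+1)/2$ and $N(2N-1)$. Nothing is assumed about the masses, couplings or symmetries of the scalars. The same numbers are the least codimensions in which these spaces embed locally and isometrically in Euclidean space, one less than for their standard matrix embeddings. When a $U(1)$ Goldstone boson is included, the vacuum manifold of the linear sigma model has minimal codimension. We show that it can be deformed locally but is globally unique.

## 1 Introduction

The Nambu–Goldstone bosons (NGBs) of a breaking pattern $\mathcal G\to\mathcal H$ are described at low energy by a non-linear sigma model (NLΣM) [1]. The curvature of $\mathcal G/\mathcal H$ makes their two-to-two amplitudes grow like $s$. A linear sigma model (LΣM) stops this growth through the exchange of massive scalars, the Higgs radial modes. We ask how few such modes suffice for

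$$SU(N)\times SU(N)/SU(N),\qquad SU(N)/SO(N),\qquad SU(2N)/USp(2N).\tag{1.1}$$

For $N=2$ these cosets are spheres and one mode is enough. For larger $N$, Marino [2] argued that every radial mode of the matrix LΣM is needed. That argument examines the cancellation inside one chosen representation, so it does not exclude fewer scalars with different couplings. It also expands $d^{abe}d^{cde}$ in Kronecker deltas, which is not possible for $N\geq 3$. We do not rely on it.

General unitarity sum rules are well known [3–5], as is their interpretation as flatness of field space [6]. Minimizing the number of fields is an old problem in geometry, that of finding the least codimension of a local isometric embedding. The LΣM embeddings are among those constructed by Kobayashi [7]. Agaoka and Kaneda proved minimality and rigidity for some other spaces, such as the symplectic group [8, 9]. Their bound is the dimension of the space minus an invariant that is at least its rank. For (1.1) it therefore falls short of the values found here by at least $N$. Known estimates are collected in [10].

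We solve the problem for all three families when $N\ge5$.

### 1.1 Model independent sum rule

Let $J$ be the space of Hermitian $N\times N$ matrices over $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$, and let $J_0$ be its traceless part. Put $d=\dim_{\mathbb R}\mathbb F$ and

$$\langle X,Y\rangle=\mathrm{Re\,Tr}\,X^\dagger Y,\qquad X\circ Y=\tfrac12(XY+YX),\qquad D=\dim J=N+d\binom N2 .$$

Inside $J\oplus iJ=\mathbb R^{2D}$ consider $M_0=\exp(iJ_0)$ and $M=\exp(iJ)$. The space $M$ contains one more NGB, $\eta$, in the direction $\mathbf 1$.

| $d$ | $M_0$ | $M$ | $D$ |
|---|---|---|---|
| 2 | $SU(N)$ | $U(N)$ | $N^2$ |
| 1 | $SU(N)/SO(N)$ | $U(N)/O(N)$ | $N(N+1)/2$ |
| 4 | $SU(2N)/USp(2N)$ | $U(2N)/USp(2N)$ | $N(2N-1)$ |

With the decay constant set to one, the NLΣM Lagrangian is

$$\mathcal L=\tfrac12|\partial e^{i\pi}|^2=\tfrac12|\partial\pi|^2-\tfrac1{24}|[\pi,\partial\pi]|^2+\dots$$

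For flavours $X,Y\to Z,W$ it gives

$$\mathcal A_\pi=s\langle X\circ Y,Z\circ W\rangle+t\langle X\circ Z,Y\circ W\rangle+u\langle X\circ W,Y\circ Z\rangle.\tag{1.2}$$

Now add $k$ real scalars with masses $m_I>0$ and arbitrary local interactions. The on-shell coupling of scalar $I$ to two NGBs is a real symmetric form, which we write as $m_I^2\alpha^I(X,Y)$. The tree amplitude is

$$\mathcal A=\text{polynomial}+\sum_I\frac{m_I^4\,\alpha^I(X,Y)\,\alpha^I(Z,W)}{m_I^2-s}+(t\text{- and }u\text{-channel terms}).$$

It is bounded at high energy and fixed angle exactly when the polynomial is constant. Its terms linear in $s,t,u$ at low energy are then (1.2), with $\circ$ replaced by the $\mathbb R^k$-valued form $\alpha$. Matching to (1.2) on $s+t+u=0$ gives

$$\langle\alpha(X,Y),\alpha(W,Z)\rangle-\langle\alpha(X,Z),\alpha(W,Y)\rangle=\tfrac14\langle[X,W],[Y,Z]\rangle.\tag{1.3}$$

This is also the Gauss equation for the second fundamental form of an isometric immersion of codimension $k$. The LΣM solves it with $\alpha(X,Y)=X\circ Y$ and $k=D$.

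**Theorem.** *Let $N\ge5$ and $d\in\{1,2,4\}$.*

*(a) Every solution of (1.3), on $J_0$ or on $J$, has $k\ge D$.*

*(b) The solutions on $J$ with $k=D$ and $\alpha(\mathbf 1,\cdot)\neq0$ are exactly*

$$\alpha(X,Y)=\nu(\hat X\circ\hat Y),\qquad \hat X=X+\langle\ell,X\rangle\mathbf 1,\tag{1.4}$$

*where $\nu:J\to\mathbb R^D$ is an isometry and $\ell\in J$ has $\mathrm{Tr}\,\ell\ne-1$.*

*(c) $M_0$ has a global analytic isometric immersion in $\mathbb R^{2D-1}$. Hence the least codimension of a local isometric embedding is exactly $D$, both for $M_0$ and for $M$.*

*(d) Up to a Euclidean motion, every smooth isometric immersion of $M$ in $\mathbb R^{2D}$ has image $\exp(iJ)$. Small open subsets of $M$, in contrast, have non-congruent isometric deformations in $\mathbb R^{2D}$.*

## 2 $SU(N)\times SU(N)/SU(N)$ Sigma Model

Here $d=2$. We keep $d$ explicit, because the argument holds for $d=4$ as well. The condition $d\ge2$ is used at two marked points, which Section 3 treats for $d=1$.

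In Sections 2.1 and 2.2, $\alpha$ solves (1.3) on $J$ with $k\le D$ and $\alpha(\mathbf 1,\cdot)\ne0$. We show that it has the form (1.4).

### 2.1 From the sum rule to diagonal couplings

Write $\alpha_X=\alpha(X,\cdot):J\to\mathbb R^k$. Equation (1.3) has four consequences.

1. If $[X,W]=0$, then $\alpha_X^T\alpha_W$ is symmetric. In particular $\alpha(W,\ker\alpha_X)\perp\mathrm{Im}\,\alpha_X$.
2. If $Y,Z\in\ker\alpha_X$, then $[X,[Y,Z]]=0$.
3. $\langle\alpha(X,X),\alpha(Y,Y)\rangle=|\alpha(X,Y)|^2+\frac14|[X,Y]|^2$.
4. Let $\mathfrak b\subset J$ be a commuting subspace, and let $H$ maximize the rank of $\alpha_H$ on $\mathfrak b$. Then $\ker\alpha_H$ equals $K(\mathfrak b):=\{Y:\alpha(\mathfrak b,Y)=0\}$.

For property 4, maximality gives $\alpha(\mathfrak b,\ker\alpha_H)\subset\mathrm{Im}\,\alpha_H$, and property 1 applies. Properties 1 and 4, and the diagonalization in Step 2, belong to the Cartan–Moore theory of flat bilinear forms [11]. Property 2 is the basis of the bounds in [8].

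**Frames.** A frame is an ordered set $P_1,\dots,P_N$ of orthogonal rank-one projectors. We write matrices in a basis adapted to it. Let $\mathfrak a$ be the space of matrices $H=\sum h_iP_i$. Define the roots $\theta_{ij}(H)=h_i-h_j$ and put $\mathfrak a_{ij}=\ker\theta_{ij}$. Let $\mathfrak k_{ij}$ be the $d$-dimensional space of anti-Hermitian matrices with entries only at $(i,j)$ and $(j,i)$.

Frames form a connected analytic manifold with tangent space $\bigoplus\mathfrak k_{ij}$. Each property of a frame used below is a condition on the ranks of matrices that depend rationally on the frame. These ranks are constant on a dense open set, and we always work in that set. A property that holds there for one choice of indices therefore holds for all permutations of the indices. We call this step *relabelling*. It requires no symmetry of $\alpha$.

**An upper bound on kernels.** Put $V_l=\ker\alpha_{P_l}$. Since $\alpha(\mathbf 1,\cdot)\ne0$, generically $\mathbf 1\notin V_l$. Split $Y\in V_l$ into its $(l,l)$ entry $y$, the rest $v_Y\in\mathbb F^{N-1}$ of column $l$, and the complementary block $Y'$. Property 2 becomes

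$$(Y'-y)v_Z=(Z'-z)v_Y .$$

Let $C_l$ be the $\mathbb F$-span of the $v_Y$, and let $r=\dim_{\mathbb F}C_l$. An element $Z\in V_l$ with $v_Z=0$ is determined by $Z'-z$, which annihilates $C_l$. Hence

$$\dim V_l\le g(r):=dr+(N-1-r)+d\binom{N-1-r}{2}.$$

Set $c=d\binom{N-1}2$. The function $g$ is convex, and

$$g(1)=c+1-(d-1)(N-3),\quad g(2)=c-d(2N-7)+N-3,\quad g(N-1)=d(N-1).$$

For $N\ge5$ the last two values are at most $c-d$. Therefore

$$\dim V_l>c-d\ \Rightarrow\ r\le1,\qquad\qquad \dim V_l\ge c\ \text{ and }\ d\ge2\ \Rightarrow\ r=0.\tag{2.1}$$

Note that $r=0$ means that $V_l$ commutes with $P_l$.

**Producing kernel vectors.** Let $\mathfrak b$ be $\mathfrak a$ or $\mathfrak a_{12}$. Any $Y\in K(\mathfrak b)$ extends smoothly to nearby frames. For $A\in\mathfrak k_{ij}$ write $[A,H]=-\theta_{ij}(H)X_A$ with $X_A\in J$. Differentiating $\alpha(H,Y)=0$ along $A$ gives a vector $Y_A$, linear in $A$, such that

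$$\alpha(H,Y_A)=\theta_{ij}(H)\,\alpha(X_A,Y),\qquad H\in\mathfrak b.\tag{2.2}$$

For $\mathfrak b=\mathfrak a_{12}$ we omit $\mathfrak k_{12}$ and treat $\mathfrak k_{1j}\oplus\mathfrak k_{2j}$ as a single root space. Different root spaces then have non-proportional roots on $\mathfrak b$. By property 1, their vectors $\alpha(X_A,Y)$ are mutually orthogonal. By property 2, $\alpha(X_A,Y)=0$ implies $[A,Y]=0$. Thus, *if $A\mapsto[A,Y]$ is injective on each root space, then $A\mapsto Y_A$ is injective modulo $K(\mathfrak b)$ on their sum.*

**Step 1: $K(\mathfrak a)=0$.** A diagonal $Y\in K(\mathfrak a)$ has $\alpha(Y,Y)=0$. Property 3 then gives $\alpha_Y=0$ and $Y\in\mathbb R\mathbf 1$, so $Y=0$.

If $K(\mathfrak a)\ne0$, relabelling therefore shows that a generic $Y\in K(\mathfrak a)$ has all its off-diagonal entries nonzero. For $0\ne A\in\mathfrak k_{ij}$ and $l\ne i,j$ we have $[A,Y]_{il}=A_{ij}Y_{jl}\ne0$. The vector $Y$ and the $Y_A$ with $i,j\neq l$ lie in $V_l$, so

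$$\dim V_l\ge c+1 .\tag{2.3}$$

Since $v_Y\neq0$, this contradicts (2.1). *(First use of $d\ge2$.)*

**Step 2: weights.** By property 4, some $\alpha_{H_0}$ with $H_0\in\mathfrak a$ is injective. Hence $k=D$ and $\alpha_{H_0}$ is invertible. By property 1, the operators $\alpha_H\alpha_{H_0}^{-1}$ with $H\in\mathfrak a$ are symmetric and commute.

Diagonalizing them gives an orthogonal splitting $\mathbb R^D=\bigoplus E_\lambda$. It also gives a splitting $J=\bigoplus T_\lambda$, with $T_\lambda=\alpha_{H_0}^{-1}E_\lambda$ and projectors $\Pi_\lambda$. We have

$$\alpha_H=\sum_\lambda\frac{\lambda(H)}{\lambda(H_0)}\,\alpha_{H_0}\Pi_\lambda .\tag{2.4}$$

The *weights* $\lambda$ are nonzero linear forms on $\mathfrak a$, taken up to scale.

**Step 3: no root is a weight.** Put $T_{ij}=K(\mathfrak a_{ij})$, the weight space of $\theta_{ij}$. Suppose that the common dimension $\mu$ of these spaces is positive. We first show that $T_{ij}$ commutes with $P_l$ for all $l\ne i,j$.

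Suppose $\mu<d$, and take $Y\in T_{12}$. The traceless matrices in the $\{1,2\}$ block form a space of dimension $d+1$. They commute with $\mathfrak a_{12}$, so by property 1, $\alpha_Y$ maps them into $E_{\theta_{12}}$. Hence $\alpha_Y$ kills two orthonormal ones. These anticommute, so their commutator is invertible on the block. By property 2, $Y$ is block diagonal for the partition $\{1,2\},\{3,\dots,N\}$.

If the claim failed, a generic $Y\in T_{12}$ would have $Y_{jl}\ne0$ for all distinct $j,l\ge3$. As in Step 1, $A\mapsto[A,Y]$ would be injective on each root space of $\mathfrak a_{12}$. Equation (2.2) would give

$$\dim V_N\ge1+d\binom{N-3}2+2d(N-3)=c-d+1,$$

and so $r\le1$. But $Y_{1N}=0\neq Y_{3N}$, while a generic element of $T_{34}\subset V_N$ has the opposite pattern. This forces $r\ge2$, a contradiction.

Suppose instead $\mu\ge d$. The space $V_l$ contains all $T_{ij}$ with $i,j\ne l$, so $\dim V_l\ge c$. The claim follows from (2.1). *(Second use of $d\ge2$.)*

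For a triple $I$ of indices, define

$$\mathcal Z_I=\Big\{Z\in\bigoplus_{\{i,j\}\subset I}T_{ij}\ :\ [Z,P_l]=0\text{ for all }l\notin I\Big\}.$$

By the claim, these spaces together span all the $T_{ij}$. Since $\binom N2>N$,

$$\text{some }\mathcal Z_I\text{ contains a non-diagonal matrix.}\tag{2.5}$$

By relabelling, choose $Z\in\mathcal Z_{123}$ with $Z_{13}\ne0$ and $W\in\mathcal Z_{345}$ with $W_{34}\ne0$. Then $[Z,W]_{14}=Z_{13}W_{34}\ne0$.

Now $Z$ commutes with, and is killed by, both $\mathbf 1$ and the $P_l$ with $l\notin\{1,2,3\}$. By property 1, $\alpha(Z,Z)$ involves only weights that vanish on these matrices. The same holds for $W$ and $\{3,4,5\}$. No nonzero weight meets both conditions, so $\alpha(Z,Z)\perp\alpha(W,W)$. Property 3 gives $[Z,W]=0$, a contradiction.

### 2.2 The role of the singlet and adjoint Higgs bosons

We now reconstruct the LΣM couplings from the weights. Say that $\lambda$ *occurs* in $X\in J$ if $\Pi_\lambda^TX\ne0$. The identity $\alpha_{H_0}H=\alpha_HH_0$ and (2.4) give $\lambda(H_0)\Pi_\lambda H=\lambda(H)\Pi_\lambda H_0$. Hence

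$$H\mapsto\langle\Pi_\lambda^TX,H\rangle\quad\text{is a multiple of }\lambda.\tag{2.6}$$

Let $\Lambda_{ij}\subset\mathfrak a^*$ be the span of the weights that occur in $P_i-P_j$. Its annihilator is the kernel of $H\mapsto\alpha_H^T(\alpha_{H_0}^T)^{-1}(P_i-P_j)$. It therefore depends rationally on the frame, and relabelling applies to it. By (2.6), $\theta_{ij}\in\Lambda_{ij}$. By Step 3, at least two weights occur in $P_i-P_j$.

**Step 4: exactly two weights occur.** Appendix A proves that

$$\dim(\Lambda_{12}+\mathbb R\theta_{1l})\le3\qquad(l\ge3).\tag{2.7}$$

If $\Lambda_{12}$ had dimension 3, it would contain all $N-1\ge4$ independent roots $\theta_{1l}$. So it is a plane.

This plane contains no root other than $\pm\theta_{12}$. Indeed, by relabelling, $\theta_{13}\in\Lambda_{12}$ would imply $\theta_{14}\in\Lambda_{12}$, and $\theta_{34}\in\Lambda_{12}$ would imply $\theta_{35}\in\Lambda_{12}$. In particular the planes $\Lambda_{ij}$ are distinct.

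Since $P_1-P_2=(P_1-P_l)-(P_2-P_l)$, each weight occurring in $P_1-P_2$ spans $\Lambda_{12}\cap\Lambda_{1l}$ or $\Lambda_{12}\cap\Lambda_{2l}$. So exactly two weights occur, and they span these two lines.

Two of the values $l=3,4,5$ must give the same line $\Lambda_{12}\cap\Lambda_{1l}$. By relabelling, all values do. Thus for each $i$ the planes $\Lambda_{ij}$ share a weight $\lambda_i$. The two distinct weights in $P_i-P_j$ are $\lambda_i$ and $\lambda_j$.

It follows that $\varphi_i=\Pi_{\lambda_i}^T(P_i-P_j)$ does not depend on $j$, and that $P_i-P_j=\varphi_i-\varphi_j$. Hence $\varphi_i=P_i+\ell$ for a single $\ell\in J$. Define

$$n_i=\langle\varphi_i,H_0\rangle\,(\alpha_{H_0}^T)^{-1}\varphi_i .\tag{2.8}$$

Equations (2.4) and (2.6) give $\alpha_H^Tn_i=\langle\varphi_i,H\rangle\varphi_i$. In the notation of (1.4), this reads

$$\langle n_i,\alpha(H,Y)\rangle=\langle P_i,\hat H\circ\hat Y\rangle\qquad(H\in\mathfrak a,\ Y\in J).\tag{2.9}$$

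In particular $n_i$ does not depend on the choice of $H_0$.

**Step 5: varying the frame.** We work in a small open set of frames on which $\ell$ and the $n_i$ are smooth. Rotate $P_1,P_2$ inside their block. This fixes $\mathfrak a_{12}$, and by Step 3 we may take $H_0\in\mathfrak a_{12}$.

Since $\theta_{12}\notin\Lambda_{34}$, there is $H\in\mathfrak a_{12}$ with $\lambda_4(H)=0\ne\lambda_3(H)$. Then $P_3-P_4=\varphi_3-\varphi_4$ decomposes a fixed vector into eigenvectors, with different eigenvalues, of the fixed operator $\alpha_H^T(\alpha_{H_0}^T)^{-1}$. So $\varphi_3$, and hence $\ell$, is unchanged by the rotation. By (2.8), so is each $n_l$ with $l\ge3$.

The same holds for every pair of indices. Thus $\ell$ is constant, and $n_1$ depends only on $P_1$.

Let $J_{12}$ be the Hermitian matrices in the $\{1,2\}$ block. Let $h$ be the value of $H_0$ on that block. Under the rotation, (2.8) gives $n_1=n(P_1)$ and $n_2=n(P_2)$ for the fixed linear map

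$$n(Q)=(h+\langle\ell,H_0\rangle)(\alpha_{H_0}^T)^{-1}(Q+\ell\,\mathrm{Tr}\,Q),\qquad Q\in J_{12}.$$

Consider the trilinear form $\langle n(Q),\alpha(X,Y)\rangle-\langle Q,\hat X\circ\hat Y\rangle$ on $J_{12}$. By (2.9), it vanishes at $X=Q$ for an open set of $Q$. It is therefore antisymmetric in $Q,X$. It is also symmetric in $X,Y$, so it is zero.

Next consider the symmetric form

$$\Delta(X,Y)=\langle n_1,\alpha(X,Y)\rangle-\langle P_1,\hat X\circ\hat Y\rangle,$$

which depends only on $P_1$. Varying $P_2,\dots,P_N$ in (2.9) shows that $\Delta(X,\cdot)=0$ whenever $X$ commutes with $P_1$. A complement of such $X$ is formed by the off-diagonal entries of the first row and column. There the previous paragraph gives $\Delta(X,X)=0$ on an open set, as $P_2$ varies. Hence $\Delta=0$.

**Step 6: the couplings.** An open set of rank-one projectors spans $J$. So every form $\langle Q,\hat X\circ\hat Y\rangle$ with $Q\in J$ is a component of $\alpha$.

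This form is nonzero for $Q\ne0$. Indeed, if $Q$ has eigenvalues $q_i$, then $\langle Q,X\circ Y\rangle$ has eigenvalues $q_i$ and $(q_i+q_j)/2$. Its rank is thus at least $N>2$, so it cannot vanish on the image of $X\mapsto\hat X$, which has codimension at most one.

Since $k=D$, we obtain $\alpha(X,Y)=\nu(\hat X\circ\hat Y)$ with $\nu$ invertible. As $\alpha_{H_0}$ is injective, so is $X\mapsto\hat X$. This means $\mathrm{Tr}\,\ell\neq-1$.

The map $X\mapsto\hat X$ preserves commutators, so $\nu(X\circ Y)$ also solves (1.3). Taking $X=\mathbf 1$ there shows that $\nu^T\nu$ commutes with every operator $L_W:Y\mapsto W\circ Y$. For a rank-one projector $P$, the unit eigenspace of $L_P$ is $\mathbb RP$. So every such $P$ is an eigenvector of $\nu^T\nu$, which must be a scalar. Equation (1.3) fixes this scalar to be 1. Conversely, (1.4) solves (1.3). This proves (b).

For (a), it suffices to consider $J_0$. Suppose that $\beta$ solves (1.3) on $J_0$ with fewer than $D$ scalars. Writing $X_0$ for the traceless part of $X$, set

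$$\alpha(X,Y)=\big(\beta(X_0,Y_0),\ \mathrm{Tr}X\,\mathrm{Tr}Y\big).$$

This solves (1.3) on $J$ with $k\le D$ and $\alpha(\mathbf 1,\cdot)\neq0$. It must therefore have the form (1.4), for which $\alpha_{\mathbf 1}$ is injective. But $\alpha(\mathbf 1,J_0)=0$. This contradiction proves (a).

For $d=2$, the two parts of $X\circ Y$ are the $\delta^{ab}$ coupling of the singlet and the $d^{abc}$ coupling of the adjoint in [2]. No smaller set of scalars can replace these $N^2$ modes.

### 2.3 Potential and vacuum manifold

Consider a theory $\mathcal L=\frac12|\partial\phi|^2-V(\phi)$ with a manifold of vacua and massive normal directions. Its low-energy metric is the induced one, and its number of radial modes is the codimension. The LΣM, with $\Phi\in J\oplus iJ$ and $V\propto|\Phi^\dagger\Phi-\mathbf 1|^2$, realizes $M$ with $D$ modes. The standard embedding of $M_0$ has $D+1$ modes, the extra one being a massive $\eta$. We now construct other realizations.

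Write points of $M$ as $e^{i\eta/\sqrt N}\Sigma$ with $\Sigma\in M_0$. The metric on the cover $M_0\times\mathbb R$ is $|d\Sigma|^2+d\eta^2$. Fix a unit vector $(v,a)\in(J\oplus iJ)\oplus\mathbb R$, and define $\chi(\Sigma,\eta)$ by

$$\chi=\langle v,\Phi-\mathbf 1\rangle+a\eta,\qquad\Phi=e^{i\chi/\sqrt N}\Sigma.\tag{2.10}$$

Assume that $a\ne0$, or that $a=0$ and $v=P_1$. The right side is bounded in $\chi$, with derivative $\langle v,i\Phi\rangle/\sqrt N$. Since $\Phi$ is unitary and $|\Phi|=\sqrt N$, this derivative is less than 1 in both cases. So (2.10) has a unique global analytic solution.

Let $F_{v,a}$ be the orthogonal projection of $(\Phi,\eta)$ onto $(v,a)^\perp\cong\mathbb R^{2D}$. By (2.10), the discarded component has differential $d\chi$. Therefore

$$|dF_{v,a}|^2=\big(|d\Sigma|^2+d\chi^2\big)+d\eta^2-d\chi^2=|d\Sigma|^2+d\eta^2,\tag{2.11}$$

and $F_{v,a}$ is isometric.

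For $a=0$, the function $\chi$ does not depend on $\eta$. Then

$$\Sigma\longmapsto\Phi-\langle P_1,\Phi\rangle P_1\tag{2.12}$$

immerses $M_0$ isometrically in $\mathbb R^{2D-1}$. Together with (a), this proves (c).

Near a vacuum, we may take $V$ proportional to the squared distance from a sheet of (2.12). This gives a theory with $D$ radial modes, no $\eta$, and no derivative interactions. We do not claim that this potential is polynomial or $\mathcal G$-invariant.

Appendix B proves the following converse. Suppose an isometric immersion of a connected open set of $M_0\times\mathbb R$ in $\mathbb R^{2D}$ has $\alpha(\mathbf 1,\cdot)\ne0$ at the base point $(\mathbf 1,0)$. Then it is congruent to some $F_{v,a}$ with $a\ne0$. The appendix also shows that every $\ell$ allowed in (1.4) occurs. As $\ell$ is determined by $\alpha$, this gives the local deformations in (d).

Finally, take an isometric immersion of the compact space $M$ in $\mathbb R^{2D}$. At a point farthest from the origin we have $\alpha(\mathbf 1,\mathbf 1)\neq0$. By homogeneity we may use it as the base point, so the lift to $M_0\times\mathbb R$ is congruent to some $F_{v,a}$. This map is unbounded as $\eta\to\infty$ unless $v=0$. In that case $\chi=\pm\eta$, and the image is $\exp(iJ)$. This proves (d).

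## 3 $SU(N)/SO(N)$ and $SU(2N)/USp(2N)$ Sigma Models

### 3.1 The coset $SU(N)/SO(N)$

For $d=1$, the bound (2.1) gives only $r\le1$ at the two marked points. We must exclude $r=1$.

Suppose that each $C_l$ is a line. By relabelling, all coordinates of its spanning vector are nonzero. This has the following consequence:

$$\text{if }Z\in V_l\cap V_m\text{ commutes with }P_l,\text{ then it commutes with }P_m.\tag{3.1}$$

Indeed, the off-diagonal part of column $m$ of $Z$ lies in $C_m$, and its entry in row $l$ vanishes.

**Completion of Step 1.** Let $Y\in K(\mathfrak a)$ have all off-diagonal entries nonzero. By (2.1) and (2.3), each $C_l$ is a line.

For $0\neq A\in\mathfrak k_{ij}$, the vector $Y_A$ lies in $K(\mathfrak a_{ij})$. Subtract a multiple of $Y$ so that it commutes with one $P_l$, $l\ne i,j$. By (3.1), it then commutes with all such $P_l$.

This gives $\binom N2>N$ independent matrices, so they are not all diagonal. By relabelling, each $K(\mathfrak a_{ij})$ contains a matrix $Z^{ij}$ whose only off-diagonal entries are ones at $(i,j)$ and $(j,i)$.

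Using $\alpha(P_3,Z^{12})=\alpha(P_2,Z^{13})=0$ in (1.3), we find

$$\langle\alpha(P_3,Z^{23}),\alpha(Z^{12},Z^{13})\rangle=\tfrac14\langle[P_3,Z^{13}],[Z^{23},Z^{12}]\rangle=\tfrac12,$$

$$\langle\alpha(P_2,Z^{23}),\alpha(Z^{12},Z^{13})\rangle=\tfrac14\langle[P_2,Z^{12}],[Z^{23},Z^{13}]\rangle=\tfrac12.$$

The left sides add to zero, because $P_2+P_3\in\mathfrak a_{23}$. This contradiction proves $K(\mathfrak a)=0$.

**Completion of Step 3.** Here $\mu\ge1=d$, so $r\le1$. We only need (2.5), which follows as before if $r=0$.

If $r=1$, choose nonzero vectors $Y^{ij}\in T_{ij}$. For each triple $I=\{i,j,m\}$, some nonzero combination of $Y^{ij}$ and $Y^{im}$ commutes with one $P_l$, $l\notin I$. By (3.1), it lies in $\mathcal Z_I$.

If all these combinations were diagonal, the off-diagonal parts of $Y^{ij}$ and $Y^{im}$ would always be linearly dependent. By dimension and relabelling, no $T_{ij}$ consists of diagonal matrices, so we can choose all these parts nonzero. They would then all be proportional. The $Y^{ij}$ would span at most $N+1$ dimensions, whereas $\binom N2>N+1$. This proves (2.5).

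The rest of Section 2 and both appendices apply unchanged. The minimum is $N(N+1)/2$ modes, realized by a singlet and a symmetric traceless tensor. For example, $SU(5)/SO(5)$ needs exactly 15.

### 3.2 The coset $SU(2N)/USp(2N)$

Write quaternions as complex $2\times2$ matrices, and let $\Omega$ be the symplectic matrix. Multiplication by $\Omega$ identifies $J\oplus iJ$ with the complex antisymmetric $2N\times2N$ matrices, and $M$ with the unitary ones among them.

Section 2 never uses commutativity of $\mathbb F$, provided spans of column vectors are taken with scalars on the right. It therefore applies with $d=4$. The minimum is $N(2N-1)$ modes, realized by a singlet and a traceless antisymmetric tensor. This completes the proof of the theorem.

## 4 Conclusions

For $N\ge5$, the radial modes of the three matrix LΣMs form a smallest set of scalars that cancels the growth of $\pi\pi\to\pi\pi$ at tree level. The comparison is with all scalar sectors, including those that respect no symmetry.

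The field $\eta$ plays a different role. If it is an NGB and the vacuum manifold is all of $M$, minimality fixes that manifold to be the one of the LΣM. If it is not an NGB, it can be removed altogether by (2.12). The standard embeddings of $SU(N)$, $SU(N)/SO(N)$ and $SU(2N)/USp(2N)$ thus exceed the least local embedding dimension by exactly one.

The cases $N=3,4$ are not settled here; see [12] for low-codimension solutions of the Gauss equation of $SU(3)/SO(3)$. We have also not classified the minimal solutions with $\alpha(\mathbf 1,\cdot)=0$, or considered the exchange of particles with spin.

## A The weights of $P_i-P_j$

We prove (2.7) for $l=3$. Let $R$ be the span of $\theta_{12}$ and $\theta_{13}$. Call two weights equivalent if $R+\mathbb R\lambda=R+\mathbb R\lambda'$. It suffices to show that all weights occurring in $P_1-P_2$ are equivalent. Below, $i,j\in\{1,2,3\}$.

Take $Y\in T_\lambda$ and $W\in T_{\lambda'}$. By property 2, $[Y,W]$ commutes with $\ker\lambda\cap\ker\lambda'$. Its $(i,j)$ entry, $i\neq j$, therefore vanishes unless $\theta_{ij}$ is a combination of $\lambda$ and $\lambda'$. By Step 3 both coefficients must then be nonzero, so the two weights are equivalent.

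Let $\Pi$ be the sum of the $\Pi_\lambda$ over one class. Using $\langle A,[Y,W]\rangle=-\langle[A,Y],W\rangle$, we obtain

$$[A,\Pi Y]=\Pi^T[A,Y],\qquad A\in\mathfrak k_{12}+\mathfrak k_{13}+\mathfrak k_{23}.\tag{A.1}$$

Let $\mathfrak z\subset J$ be the commutant of these $A$. It is spanned by $P_1+P_2+P_3$ and the $\{4,\dots,N\}$ block. By (A.1), $\Pi\mathfrak z\subset\mathfrak z$.

Also by (A.1), $\Pi P_1$ commutes with $\mathfrak k_{23}$. Modulo $\mathfrak z$, it is therefore $\gamma_1P_1$ plus entries at $(1,m)$ and $(m,1)$ with $m\ge4$. The analogous statements hold for $P_2$ and $P_3$. The sum of the three lies in $\mathfrak z$, so the extra entries vanish and $\gamma_1=\gamma_2=\gamma_3=:\gamma$.

The operator $\Pi'=\Pi-\gamma$ satisfies (A.1) and maps each $P_i$ into $\mathfrak z$. Taking $Y=P_i$ shows that $\Pi'^T$ kills all off-diagonal matrices in the $\{1,2,3\}$ block.

Now take $0\neq A\in\mathfrak k_{12}$. The commutators of $X_A$ with $\mathfrak k_{13}$ and $\mathfrak k_{23}$ are such off-diagonal matrices. So $\Pi'X_A$ commutes with both spaces, and hence lies in $\mathfrak z$. It follows that $\Pi'^T[A,X_A]=0$.

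Since $[A,X_A]$ is a nonzero multiple of $P_1-P_2$, this matrix is an eigenvector of $\Pi^T$ for every class. Only one class can therefore occur in it.

## B The Codazzi and Ricci equations

The product $\circ$ and the unit $\mathbf 1$ are invariant under the isotropy group, so they define parallel tensors on $M$. Let $F$ be a smooth isometric immersion in $\mathbb R^{2D}$. Wherever $\alpha(\mathbf 1,\cdot)\ne0$, its second fundamental form is (1.4).

**Smoothness.** The map $\alpha$ is onto the normal space, so its kernel in $J\otimes J$ is a smooth bundle. Each element $\sum X_n\otimes Y_n$ of the kernel gives a linear condition on $\ell$:

$$\sum_n\big(X_n\circ Y_n+\langle\ell,X_n\rangle Y_n+\langle\ell,Y_n\rangle X_n\big)\in\mathbb R\mathbf 1 .$$

If $\hat X$ and $\hat Y$ are orthogonal rank-one projectors, the condition for $X\otimes Y$ fixes $\langle\ell,X\rangle$. Such $X$ span $J$. So $\alpha$ determines $\ell$, and both $\ell$ and $\nu$ are smooth.

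**Codazzi equation.** Put $\omega_{\hat Z}=\nu^{-1}\nabla_Z\nu$, which is antisymmetric. Define $b:J\to J$ by $\langle b\hat Z,\hat X\rangle=\langle\nabla_Z\ell,X\rangle$. The Codazzi equation says that

$$\omega_Z(X\circ Y)+\langle bZ,X\rangle Y+\langle bZ,Y\rangle X$$

is totally symmetric in $X,Y,Z$. For each $p\in J$, one solution is

$$bZ=p\circ Z,\qquad\omega_ZY=\langle p,Y\rangle Z-\langle Z,Y\rangle p.\tag{B.1}$$

There are no others. To see this, subtract (B.1) so that $b\mathbf 1=0$. Comparing the arguments $(Z,\mathbf 1,Y)$ and $(\mathbf 1,Z,Y)$ gives

$$\omega_ZY=\omega_{\mathbf 1}L_ZY-\mathrm{Tr}(bZ)\,Y-\langle bZ,Y\rangle\mathbf 1 .$$

Antisymmetry of $\omega_Z$ then gives

$$[\omega_{\mathbf 1},L_Z]Y=2\,\mathrm{Tr}(bZ)\,Y+\langle bZ,Y\rangle\mathbf 1+(\mathrm{Tr}\,Y)\,bZ.\tag{B.2}$$

If $Y$ is an eigenvector of $L_Z$, the left side is orthogonal to $Y$. An off-diagonal eigenvector gives $\mathrm{Tr}(bZ)=0$. The eigenprojectors of $Z$ then give $\langle bZ,Z\rangle=0$, so $b$ is antisymmetric.

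At $Y=\mathbf 1$, (B.2) reads $L_{\omega_{\mathbf 1}\mathbf 1}=\omega_{\mathbf 1}-Nb$. The left side is symmetric and the right side antisymmetric, so $\omega_{\mathbf 1}=Nb$.

At $Y=Z=P$, a rank-one projector, (B.2) now gives $L_P(bP)=(1-1/N)\,bP$. The eigenvalues of $L_P$ are $0,\frac12,1$, so $bP=0$. Thus $b=0$ and $\omega=0$.

**Ricci equation.** The curvature of the normal connection is determined by $\alpha$. When it is computed from (B.1), derivatives of $p$ enter only through

$$\hat Y\wedge\nabla_Xp-\hat X\wedge\nabla_Yp .$$

This expression determines $\nabla p$. Indeed, in dimension at least three, $Y\wedge BX=X\wedge BY$ for all $X,Y$ forces $B$ to be a scalar, and then zero. So $\nabla p$ is a fixed smooth function of $(\ell,p)$.

Along any curve, $(F,dF,\nu,\ell,p)$ therefore obeys a closed system of ordinary differential equations. Up to a Euclidean motion, $F$ is locally determined by $(\ell,p)$ at one point.

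**All initial values occur.** For $F_{v,a}$ with $a\neq0$, put $\psi=(\chi-\eta)/\sqrt N$, so that $\Phi$ is $e^{i\psi}$ times the standard embedding. Let $\ell$ be the gradient of $\psi$. Then $1+\mathrm{Tr}\,\ell=\partial\chi/\partial\eta$, which never vanishes. At the base point,

$$d\Phi(X)=i\hat X,\qquad\nabla d\Phi(X,Y)=-\hat X\circ\hat Y+i\,\nabla d\psi(X,Y)\,\mathbf 1 .$$

Write $v=v_1+iv_2$ and $\kappa=\sqrt N-\mathrm{Tr}\,v_2$. Differentiating (2.10) once and twice gives

$$\kappa\,\ell=v_2-\frac{1-a}{\sqrt N}\mathbf 1,\qquad\kappa\,\nabla d\psi(X,Y)=-\langle v_1,\hat X\circ\hat Y\rangle .$$

So the second fundamental form is a linear function of $\hat X\circ\hat Y$. It is therefore (1.4) with this $\ell$, and $p=-v_1/\kappa$. By homogeneity the same computation applies at every point, so $\alpha(\mathbf 1,\cdot)$ vanishes nowhere.

Given any $(\ell,p)$ with $\mathrm{Tr}\,\ell\ne-1$, these relations are solved by

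$$(v,a)=\Big(\frac{i\mathbf 1}{\sqrt N},0\Big)+\kappa w,\qquad w=\Big(-p+i\ell-i\,\frac{1+\mathrm{Tr}\,\ell}{N}\mathbf 1,\ \frac{1+\mathrm{Tr}\,\ell}{\sqrt N}\Big).$$

For $\kappa=2/(\sqrt N|w|^2)$ this is a unit vector with $a\neq0$.

After a Euclidean motion, $F$ thus agrees with some $F_{v,a}$ near the base point. Consider the set of points near which they agree. At a limit point of this set their 3-jets agree, so $\alpha(\mathbf 1,\cdot)\neq0$ there and the uniqueness above applies. The set is therefore open and closed, and $F=F_{v,a}$ on the whole connected domain.

## References

[1] S. Coleman, J. Wess and B. Zumino, Phys. Rev. **177** (1969) 2239; C. G. Callan, S. Coleman, J. Wess and B. Zumino, ibid. 2247.

[2] G. Marino, *Higgs radial modes and the UV completion of non-linear sigma models*, arXiv:2403.13926.

[3] J. M. Cornwall, D. N. Levin and G. Tiktopoulos, Phys. Rev. D **10** (1974) 1145.

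[4] J. F. Gunion, H. E. Haber and J. Wudka, *Sum rules for Higgs bosons*, Phys. Rev. D **43** (1991) 904.

[5] B. Bellazzini, L. Martucci and R. Torre, *Symmetries, sum rules and constraints on effective field theories*, arXiv:1405.2960.

[6] R. Nagai, M. Tanabashi, K. Tsumura and Y. Uchida, *Symmetry and geometry in generalized Higgs effective field theory*, arXiv:1904.07618.

[7] S. Kobayashi, *Isometric imbeddings of compact symmetric spaces*, Tôhoku Math. J. **20** (1968) 21.

[8] Y. Agaoka and E. Kaneda, *An estimate on the codimension of local isometric imbeddings of compact Lie groups*, Hiroshima Math. J. **24** (1994) 77.

[9] Y. Agaoka and E. Kaneda, *Rigidity of the canonical isometric imbedding of the symplectic group Sp(n)*, Hokkaido Math. J. **36** (2007) 79.

[10] Y. Agaoka, *A table on the codimension of local isometric imbeddings of Riemannian symmetric spaces*, Mem. Fac. Integrated Arts Sci. Hiroshima Univ. IV **18** (1992) 1; Y. Agaoka and E. Kaneda, RIMS Kôkyûroku **1346**, 99.

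[11] É. Cartan, Bull. Soc. Math. France **47** (1919) 125 and **48** (1920) 132; J. D. Moore, *Submanifolds of constant positive curvature I*, Duke Math. J. **44** (1977) 449.

[12] Y. Agaoka, *Solutions and almost solutions of the Gauss equation of SU(3)/SO(3)*, Mem. Fac. Integrated Arts Sci. Hiroshima Univ. IV **25** (1999).
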